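\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[centering]{geometry}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inr}[1]{\left\langle #1 \right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Uniform mean estimation via noisy projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of a theorem of Bartl and Mendelson: even for a heavy-tailed class $F\subset L_2(\mu)$, the means $\E u(f(X))$, $f\in F$, can be estimated simultaneously from $N$ independent observations with an error of order
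\[
R(F)\frac{\E\sup_{f\in F}G_f}{\sqrt N}.
\]
Here $(G_f)_{f\in F}$ is the canonical Gaussian process and $R(F)$ measures the growth of $u$ on the class.

The proof needs neither the majorizing measures theorem nor an admissible sequence. A point is approximated by adding Gaussian noise to it and projecting back onto the class, and uniformity comes from one explicit change of measure.
\end{abstract}

\maketitle

\section{Introduction}

Many problems in Probability and Statistics call for estimating a large family of expectations from a single sample. Let $(\Omega,\mu)$ be a probability space, let $F\subset L_2(\mu)$ and fix $u:\R\to\R$. Having observed independent points $X_1,\dots,X_N$ with law $\mu$, one would like to approximate $\E u(f)$ for all $f\in F$ at once.

When tails are heavy, the empirical mean is unsuitable for that task. Robust alternatives for general classes \cite{LM,Minsker} (see also the survey \cite{LMsurvey}) repair the dependence on the confidence level, but their error bounds contain a Rademacher average, which may be far larger than its Gaussian counterpart; see \cite{ACHLZ} for examples. Bartl and Mendelson \cite{BM} showed that with crude information on the $L_2$ distances in $F$, one can achieve an error proportional to
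\begin{equation}\label{eq:rate}
\frac{\E\sup_{f\in F}G_f}{\sqrt N},
\end{equation}
where $(G_f)_{f\in F}$ is the centred Gaussian process with $\E G_fG_h=\E f(X_1)h(X_1)$.

Their procedure takes as input an almost optimal admissible sequence of $F$, and estimates each link of the resulting chains separately. The existence of a sequence good enough for \eqref{eq:rate} is the deep part of the argument: it is Talagrand's majorizing measures theorem \cite{Tal87,TalBook}. That leads to the following question.

\begin{tcolorbox}
\begin{question}\label{qu:main}
Is there a direct way to the error \eqref{eq:rate}, one that does not begin with a geometric description of $\E\sup_{f\in F}G_f$?
\end{question}
\end{tcolorbox}

The majorizing measures theorem itself has been simplified several times, notably by van Handel \cite{vH18}, Liu \cite{Liu} and Zadik \cite{Zadik}, and any of those proofs can be inserted in \cite{BM}. With the most recent of the three, one expresses the Gaussian width through the error of least squares; passes to a rate-distortion integral using the I-MMSE formula; extracts a majorizing measure using a minimax theorem; converts the measure to an admissible sequence; and then runs the argument from \cite{BM}. The short notes \cite{vH25,ST} concern the related subgaussian comparison theorem. They do not supply the chains an estimator requires, and they rely, respectively, on the Dudley--Fernique theorem and on \cite{Tal87}.

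\begin{tcolorbox}
We answer Question \ref{qu:main} in the affirmative. Of the steps leading to an admissible sequence only the first is needed, in the form of an inequality whose proof takes a few lines. The estimator can be built directly from it.
\end{tcolorbox}

\subsection{Assumptions and the main result}

We work under the two assumptions from \cite{BM}. The first describes what is known to the statistician.

\begin{assumption}\label{ass:rho}
A number $\kappa\geq1$ and a functional $\rho$ are available, and
\[
\kappa^{-1}\|f-h\|_{L_2}\leq\rho(f,h)\leq\kappa\|f-h\|_{L_2}\qquad\text{for all } f,h\in F\cup\{0\}.
\]
\end{assumption}

The second limits the tails of the class and the growth of $u$.

\begin{assumption}\label{ass:tails}
The functions in $F$ are centred, $F=-F$, and
\[
\|f-h\|_{L_4}\leq L\|f-h\|_{L_2}\qquad\text{for all } f,h\in F\cup\{0\}.
\]
Moreover, $u(0)=0$ and $|u(x)-u(y)|\leq v(|x|+|y|)|x-y|$ for all $x,y\in\R$, where $v:\R_+\to\R_+$ is increasing and
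\[
R(F)=\sup_{f\in F}\left(\E v^4(2|f|)\right)^{1/4}<\infty.
\]
\end{assumption}

Put $d_F=\sup_{f\in F}\|f\|_{L_2}$ and $D^*(F)=(\E\sup_{f\in F}G_f/d_F)^2$. Our goal is to prove the main theorem of \cite{BM}, in the following form.

\begin{tcolorbox}
\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that, under Assumptions \ref{ass:rho} and \ref{ass:tails}, for every $0<\delta<1$ there is a procedure $\Psi_\delta$ for which, with probability at least $1-\delta$,
\begin{align*}
&\sup_{f\in F}\left|\Psi_\delta(X_1,\dots,X_N,f)-\E u(f)\right|\\
&\qquad\leq c\kappa^4L\,R(F)\left(\frac{\E\sup_{f\in F}G_f}{\sqrt N}+d_F\sqrt{\frac{\log(1/\delta)}{N}}\right).
\end{align*}
For $\delta=\exp(-\min\{D^*(F),N\})$ the error is therefore at most
\[
2c\kappa^4L\,R(F)\frac{\E\sup_{f\in F}G_f}{\sqrt N}.
\]
\end{theorem}
\end{tcolorbox}

The procedure is a deterministic function of the sample. It is defined using only $F,u,\rho,\kappa,N$ and $\delta$; in particular, $R(F)$ need not be known.

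The idea is easiest to describe for a finite set $T\subset\R^n$. To approximate $t\in T$, let $t_s$ be the point of $T$ nearest to $t+\sigma_sg_s$, where the $g_s$ are independent standard Gaussian vectors and $\sigma_s$ is halved at each step. The law of this random chain depends on $t$. But if the noise is centred at $t_{s-1}$ rather than at $t$, one obtains a random walk that does not involve $t$ at all. It is enough to test the sample against that single walk. The cost of the change of centre, and also the length of the chain, are controlled by $\sum_s\E\|t-t_s\|_2^2/\sigma_s$, and that sum telescopes to at most four times the Gaussian width of $T$.

The only non-trivial result we use without proof is the classical Sudakov--Fernique inequality. It serves solely to pass from $(F,\rho)$ to a finite subset of $\R^n$.

\begin{remark}\label{rem:credit}
Several ingredients have earlier sources. Summing one-dimensional estimators along a chain, and the bound \eqref{eq:holder}, come from \cite{BM}. Lemma \ref{lem:area} is a dyadic form of Zadik's area identity \cite{Zadik}; a version for convex sets is due to Pathak and Zhivotovskiy \cite{PZ}, and a similar telescoping drives van Handel's interpolation method \cite{vH18}. Using a change of measure in place of a union bound is the PAC-Bayesian method, which was combined with chaining in \cite{AB} and applied to mean estimation, with Gaussian perturbations, in \cite{CG}. Random chains appear in \cite{ZTL}. Finally, replacing an unknown parameter by its latest estimate is a familiar device in predictive and feedback coding \cite{Dawid,Rissanen,SK}.

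What appears to be new is that this device, applied to noisy projections, yields an explicit reference measure that works for every $t\in T$. That is why no majorizing measure has to be found.
\end{remark}

Section \ref{sec:pre} contains the two facts on which the proof rests, and Section \ref{sec:proof} contains the proof. In Section \ref{sec:corruption} we note that it covers corrupted samples as well.

\vspace{1em}
\noindent
\emph{Notation:} The letters $c,c_1$ stand for positive absolute constants, $\|\cdot\|_2$ is the Euclidean norm, and $x^+=\max\{x,0\}$. The vectors $g,g_1,g_2,\dots$ are standard Gaussian in $\R^n$, independent of each other and of the sample. We write $\PP_g$ and $\E_g$ for probability and expectation with respect to them alone.

\section{Preliminaries}\label{sec:pre}

We begin with the estimation of a single mean. The next statement is the usual guarantee for the Median of Means \cite{NY,LMsurvey}, and is proved in Appendix \ref{sec:MOM}. Because it involves the $L_2$ norm rather than the variance, there is no restriction on $m$.

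\begin{lemma}\label{lem:mom}
For every integer $m\geq1$ there is a Borel function $\psi_m:\R^N\to\R$, with $\psi_m(0)=0$, that has the following property. If $Z_1,\dots,Z_N$ are independent copies of $Z\in L_2$, there is an event of probability at least $1-e^{-2m}$ on which
\begin{equation}\label{eq:mom}
|\psi_m(Z_1,\dots,Z_N)-\E Z|\leq32\|Z\|_{L_2}\sqrt{\frac mN}.
\end{equation}
On that event, \eqref{eq:mom} remains true if at most $m$ of the $Z_i$ are altered arbitrarily.
\end{lemma}

The last assertion is needed only in Section \ref{sec:corruption}. For a function $h$ on $\Omega$, we abbreviate $\psi_m(h)=\psi_m(h(X_1),\dots,h(X_N))$.

\subsection{Noisy projections}

For a finite set $T\subset\R^n$ let
\[
w(T)=\E_g\max_{a\in T}\inr{g,a}\qquad\text{and}\qquad d_T=\max_{a\in T}\|a\|_2.
\]
Denote by $\pi y$ the point of $T$ nearest to $y\in\R^n$, with ties broken by a fixed ordering of $T$.

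\begin{lemma}\label{lem:area}
Let $\sigma_0>0$ and $\sigma_s=2^{-s}\sigma_0$. Then for every $t\in T$,
\[
\sum_{s\geq1}\frac{\E_g\|\pi(t+\sigma_sg)-t\|_2^2}{\sigma_s}\leq4w(T).
\]
\end{lemma}

\begin{proof}
For $\sigma>0$ set
\[
\Phi(\sigma)=\E_g\max_{a\in T}\left(\inr{g,a-t}-\frac{\|a-t\|_2^2}{2\sigma}\right).
\]
The choice $a=t$ shows that $\Phi\geq0$, and dropping the quadratic term shows that $\Phi\leq w(T)$. By completing the square, the maximum is attained at $a=\pi(t+\sigma g)$. Using that point as a candidate in $\Phi(2\sigma)$,
\[
\Phi(2\sigma)-\Phi(\sigma)\geq\frac{\E_g\|\pi(t+\sigma g)-t\|_2^2}{4\sigma}.
\]
Now sum over $\sigma=\sigma_s$, $s\geq1$; the left-hand side telescopes.
\end{proof}

Let us also record the Sudakov--Fernique inequality \cite[Theorem 7.2.11]{Ver}: if $(U_i)_{i\leq k}$ and $(V_i)_{i\leq k}$ are centred Gaussian vectors and $\E(U_i-U_j)^2\leq\E(V_i-V_j)^2$ for all $i,j$, then $\E\max_iU_i\leq\E\max_iV_i$.

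\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first treat classes indexed by a finite Euclidean set.

\begin{theorem}\label{thm:finite}
Let $T\subset\R^n$ be finite, with $0\in T$ and $d_T>0$. Let $(h_t)_{t\in T}$ be measurable functions on $\Omega$ with $h_0=0$, and let $m_0\geq1$ be an integer. There is an estimator $\widehat\theta$, defined using only these data and $N$, for which the following holds. If
\begin{equation}\label{eq:lip}
\|h_a-h_b\|_{L_2}\leq K\|a-b\|_2\qquad\text{for all }a,b\in T,
\end{equation}
then with probability at least $1-4e^{-m_0}$,
\[
\max_{t\in T}\big|\widehat\theta(t)-\E h_t\big|\leq2^{11}K\,\frac{w(T)+d_T\sqrt{m_0}}{\sqrt N}.
\]
\end{theorem}

\begin{proof}
Set $W=w(T)+d_T\sqrt{m_0}$ and $\sigma_s=2^{-s}d_T/\sqrt{m_0}$ for $s\geq0$.

\vspace{0.5em}
\noindent\emph{The estimator.}
Fix $t\in T$. Put $Y_0=0$ and $Y_s=t+\sigma_sg_s$ for $s\geq1$, and let
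\[
t_s=\pi Y_s,\qquad r_s=\E_g\|t-t_s\|_2^2.
\]
Then $t_0=0$ and $r_0\leq d_T^2$, so by Lemma \ref{lem:area},
\begin{equation}\label{eq:A}
A:=\sum_{s\geq0}\frac{r_s}{\sigma_s}\leq d_T\sqrt{m_0}+4w(T).
\end{equation}
In particular $\sum_sr_s<\infty$. As $T$ is finite, almost surely $t_s=t$ for all large $s$.

Let $\varphi_j$ be the density of $\sigma_jg$. For $y=(y_1,\dots,y_s)\in(\R^n)^s$, and with $y_0=0$, define
\[
p_{t,s}(y)=\prod_{j=1}^s\varphi_j(y_j-t)\qquad\text{and}\qquad q_s(y)=\prod_{j=1}^s\varphi_j(y_j-\pi y_{j-1}).
\]
The first is the density of $(Y_1,\dots,Y_s)$. The second is also a probability density (integrate over $y_s$, then over $y_{s-1}$, and so on), and \emph{it does not depend on $t$}. For $s\geq1$ set
\[
\ell_s=\log\frac{p_{t,s}}{q_s}(Y_1,\dots,Y_s)=\sum_{j=1}^s\frac{\|Y_j-t_{j-1}\|_2^2-\|Y_j-t\|_2^2}{2\sigma_j^2},
\qquad m_s=m_0+s+\lceil\ell_s^+\rceil,
\]
and consider
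\[
\Theta(t)=\sum_{s\geq1}\psi_{m_s}\big(h_{t_s}-h_{t_{s-1}}\big).
\]
Almost surely, only finitely many terms are nonzero. With the sample held fixed, define $\widehat\theta(t)$ to be the smallest median of $\Theta(t)$ under $\PP_g$. By Fubini's theorem it is a measurable function of the sample.

\vspace{0.5em}
\noindent\emph{One event for all the chains.}
Call a triple $(a,b,m)\in T\times T\times\{1,2,\dots\}$ \emph{bad} if the sample lies outside the event from Lemma \ref{lem:mom} for $\psi_m$ and $Z_i=(h_b-h_a)(X_i)$. Let $B(a,b,m)$ be the indicator that this happens; it is a function of the sample, and its mean is at most $e^{-2m}$.

The integer $m_s$ is a function of $(Y_1,\dots,Y_s)$, and $p_{t,s}\leq e^mq_s$ on the set where it equals $m$. Hence, for every sample and every $t\in T$,
\begin{align}\label{eq:S}
\begin{split}
&\PP_g\big((t_{s-1},t_s,m_s)\text{ is bad for some }s\geq1\big)\\
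&\qquad\leq\sum_{s\geq1}\ \sum_{m\geq m_0+s}e^m\int B(\pi y_{s-1},\pi y_s,m)\,q_s(y)\,dy=:S.
\end{split}
\end{align}
The random variable $S$ is the same for all $t$, and
\[
\E S\leq\sum_{s\geq1}\sum_{m\geq m_0+s}e^{-m}=\frac{e}{(e-1)^2}\,e^{-m_0}\leq e^{-m_0}.
\]
Thus $S<1/4$ with probability at least $1-4e^{-m_0}$. Fix such a sample and any $t\in T$.

Since $h_t=\sum_{s\geq1}(h_{t_s}-h_{t_{s-1}})$, it follows from \eqref{eq:mom}, \eqref{eq:lip} and \eqref{eq:S} that with $\PP_g$-probability greater than $3/4$,
\begin{equation}\label{eq:error}
|\Theta(t)-\E h_t|\leq\frac{32K}{\sqrt N}\,\Lambda,\qquad\text{where}\quad\Lambda=\sum_{s\geq1}\sqrt{m_s}\,\|t_s-t_{s-1}\|_2.
\end{equation}

\vspace{0.5em}
\noindent\emph{The length of a chain.}
Because $g_j$ is centred and independent of $t_{j-1}$, we have $\E_g\ell_s=\sum_{j=1}^sr_{j-1}/(2\sigma_j^2)$. Also, $x^+\leq x+e^{-x}$ and $\E_ge^{-\ell_s}=\int q_s=1$, and therefore $\E_gm_s\leq m_0+s+2+\E_g\ell_s$. Using $\sum_{s\geq j}\sigma_s=2\sigma_j$,
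\[
\sum_{s\geq1}\sigma_s\E_gm_s\leq(m_0+4)\sigma_0+\sum_{j\geq1}\frac{r_{j-1}}{\sigma_j}\leq5d_T\sqrt{m_0}+2A.
\]
At the same time,
\[
\sum_{s\geq1}\frac{\E_g\|t_s-t_{s-1}\|_2^2}{\sigma_s}\leq\sum_{s\geq1}\frac{2r_s+2r_{s-1}}{\sigma_s}\leq6A.
\]
As $2\sqrt m\,x\leq\sigma m+x^2/\sigma$, these two bounds and \eqref{eq:A} give
\[
\E_g\Lambda\leq4A+\tfrac52d_T\sqrt{m_0}\leq16W.
\]

By Markov's inequality, $\Lambda\leq64W$ with $\PP_g$-probability at least $3/4$. Together with \eqref{eq:error},
\[
\PP_g\left(|\Theta(t)-\E h_t|\leq\frac{2^{11}KW}{\sqrt N}\right)>\frac12.
\]
An interval of probability greater than $1/2$ contains every median, so the same bound holds for $\widehat\theta(t)$.
\end{proof}

What is left is a routine discretization.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $w_F=\E\sup_{f\in F}G_f$. Leaving aside trivial cases, assume that $w_F<\infty$ and $d_F>0$. Since $F=-F$, we have $w_F=\E\sup_{f\in F}|G_f|$. Thus $d_F\leq2w_F$, and adding $0$ to $F$ does not change $w_F$.

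For $f,h\in F\cup\{0\}$, monotonicity gives $v(|f|+|h|)\leq v(2|f|)+v(2|h|)$, as well as $v(0)\leq R(F)$. By H\"older's inequality and Assumption \ref{ass:tails},
\begin{equation}\label{eq:holder}
\|u(f)-u(h)\|_{L_2}\leq2R(F)\|f-h\|_{L_4}\leq2LR(F)\|f-h\|_{L_2}.
\end{equation}

Let $\eps=N^{-1/2}\sup_{f\in F}\rho(f,0)$. Starting from $H=\{0\}$, keep adding to $H$ a function $f\in F$ with $\min_{h\in H}\rho(f,h)>\eps$ for as long as there is one. The process stops. Indeed, the points chosen are $\eps/\kappa$-separated in $L_2$, so if there are $k$ of them, the Sudakov--Fernique inequality gives $w_F\geq\frac{\eps}{\sqrt2\kappa}\E\max_{i\leq k}\xi_i$ for independent standard Gaussians $\xi_i$, and that bounds $k$. Hence $H$ is finite, and for every $f\in F$ we may fix $f'\in H$ with $\rho(f,f')\leq\eps$. By \eqref{eq:holder},
\begin{equation}\label{eq:net}
|\E u(f)-\E u(f')|\leq2LR(F)\kappa\eps\leq2\kappa^2LR(F)\frac{d_F}{\sqrt N}.
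\end{equation}

Next, let $n=|H|$ and choose any map $J:H\to\R^n$ with $J0=0$ and
\[
\kappa^{-1}\rho(f,h)\leq\|Jf-Jh\|_2\leq\kappa\rho(f,h)\qquad\text{for all }f,h\in H.
\]
These conditions involve only $\rho$ and $\kappa$. They can be met, because the span of $H$ in $L_2(\mu)$ embeds isometrically in $\R^n$. Any such $J$ is injective and changes $L_2$ distances by a factor of at most $\kappa^2$. Therefore $T=J(H)$ satisfies $0<d_T\leq\kappa^2d_F$ and, by the Sudakov--Fernique inequality, $w(T)\leq\kappa^2w_F$. Moreover, by \eqref{eq:holder}, the functions $h_{Jf}=u(f)$, $f\in H$, satisfy \eqref{eq:lip} with $K=2\kappa^2LR(F)$.

Apply Theorem \ref{thm:finite} with $m_0=\lceil\log(4/\delta)\rceil$ and set $\Psi_\delta(X_1,\dots,X_N,f)=\widehat\theta(Jf')$. Taking \eqref{eq:net} into account, with probability at least $1-\delta$,
\begin{equation}\label{eq:final}
\sup_{f\in F}|\Psi_\delta(X_1,\dots,X_N,f)-\E u(f)|\leq c_1\kappa^4LR(F)\,\frac{w_F+d_F\sqrt{m_0}}{\sqrt N}.
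\end{equation}
Since $\sqrt{m_0}\leq2+\sqrt{\log(1/\delta)}$ and $d_F\leq2w_F$, this is the first assertion. The second follows because $d_F\sqrt{D^*(F)}=w_F$.
\end{proof}

\begin{remark}
The subgaussian comparison theorem of \cite{Tal87}, which was not used, is a by-product of the proof. Let $(Z_t)_{t\in T}$ satisfy $Z_0=0$ and $\PP(|Z_a-Z_b|>\sqrt m\|a-b\|_2)\leq e^{-2m}$ for all $a,b,m$, and call $(a,b,m)$ bad when that event occurs. If $S<1/4$, every $t$ is reached by a chain that has no bad triple and for which $\Lambda\leq64W$. Hence $\max_{t\in T}|Z_t|\leq64(w(T)+d_T\sqrt{m_0})$ with probability at least $1-4e^{-m_0}$.
\end{remark}

\section{Corrupted samples}\label{sec:corruption}

Suppose that an adversary inspects $X_1,\dots,X_N$ and replaces at most $\eta N$ of the points, producing $\widetilde X_1,\dots,\widetilde X_N$. The extension of Theorem \ref{thm:main} to that setting is also due to Bartl and Mendelson \cite{BM}. Here it requires only a different value of $m_0$.

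\begin{theorem}
Let Assumptions \ref{ass:rho} and \ref{ass:tails} hold. For $0<\delta<1$ and $0\leq\eta\leq1$ there is a procedure $\Psi_{\delta,\eta}$ such that, with probability at least $1-\delta$,
\begin{align*}
&\sup_{f\in F}\big|\Psi_{\delta,\eta}(\widetilde X_1,\dots,\widetilde X_N,f)-\E u(f)\big|\\
&\qquad\leq c\kappa^4LR(F)\left(\frac{\E\sup_{f\in F}G_f}{\sqrt N}+d_F\sqrt{\frac{\log(1/\delta)}{N}}+d_F\sqrt\eta\right).
\end{align*}
\end{theorem}

\begin{proof}
Run the procedure from Section \ref{sec:proof} on the corrupted sample, with $m_0=\lceil\log(4/\delta)+\eta N\rceil$. Bad triples and $S$ are still defined in terms of the clean sample. Since $m_s\geq\eta N$ for every $s$, the last assertion of Lemma \ref{lem:mom} shows that \eqref{eq:error} holds whenever the chain has no bad triple. Nothing else in the proof involves the data, and so \eqref{eq:final} holds with the new $m_0$.
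\end{proof}

\appendix

\section{The Median of Means}\label{sec:MOM}

We prove Lemma \ref{lem:mom}. If $4m>N$, take $\psi_m=0$; then \eqref{eq:mom} always holds, because $|\E Z|\leq\|Z\|_{L_2}$.

Otherwise, fix $4m$ disjoint blocks of indices, each of size $\lfloor N/(4m)\rfloor\geq N/(8m)$, and let $\psi_m$ be the smallest median of the $4m$ block averages. Call a block \emph{inaccurate} if its average is farther than $32\|Z\|_{L_2}\sqrt{m/N}$ from $\E Z$. By Chebyshev's inequality, a given block is inaccurate with probability at most $8/32^2=1/128$. The blocks are independent, so the probability that at least $m$ of them are inaccurate is at most
\[
\binom{4m}{m}128^{-m}\leq16^m\cdot128^{-m}=8^{-m}\leq e^{-2m}.
\]
Outside that event, fewer than $2m$ blocks are inaccurate even after $m$ of the $Z_i$ have been altered. More than half of the block averages then lie in the required interval, and so does their median. \qed

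\end{document}
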